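\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\sad}{{\boldsymbol\sigma}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Mean-field Potts Model at Every Temperature and Field]
{Metastability of the Non-reversible, Mean-field Potts Model with Three Spins at Every Temperature and External Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the limiting Markov chains and the Eyring-Kramers formula for the cyclic three-spin dynamics of Landim and Seo, at every temperature and in every external field. At the critical temperature which these authors left open, three wells meet at a monkey saddle. There the limiting chain is not reversible, and its two jump rates are proportional to $\sin(2\pi/9)$ and $\sin(\pi/9)$. We also describe the critical window around this temperature, and we compute the prefactors at all the other degenerate saddle points of the model.
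\end{abstract}

\maketitle

\section{Introduction}

Sharp transition rates are now known for several non-reversible dynamics with an explicit stationary state. Building on the variational principles of Gaudilli\`ere and Landim \cite{GL} and of Slowik \cite{Slo}, Landim and Seo \cite{LS1} proved the Eyring-Kramers formula for cyclic random walks in a potential field. Results of the same type for diffusions are found in \cite{LPM, LeS}. These works require the saddle points to be non-degenerate. Such a saddle point joins two wells and conducts equally in both directions. Non-reversibility then changes the constants, but it creates no circulation among the wells.

In \cite{LS2}, Landim and Seo applied their theory to the mean-field Potts model with three spins which rotate in one direction only. In zero external field they found the metastable behavior at all inverse temperatures except $\beta=2$. At that value three wells meet at a point where the Hessian of the potential vanishes. They expected tunneling among the three wells, and left open both its proof and the computation of the rates. They also treated small fields and, for $\beta>2$, fields parallel or opposite to a spin, except at one intensity for which a saddle point is degenerate.

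Since then, K\"ulske and Mei\ss ner \cite{KM} have described the bifurcations of the potential in a general field. Lee \cite{Lee} has analyzed a reversible dynamics in zero field for any number of spins, and Kim and Lee \cite{KL} have obtained its sharp mixing time. The degenerate temperature is still excluded in \cite{KL}. For reversible diffusions, degenerate saddle points have been studied by Berglund and Gentz \cite{BG}, who noted that more than two valleys may meet at such a point, by Avelin, Julin and Viitasaari \cite{AJV}, who assume that this does not happen, and by Delande \cite{De}.

This article removes all the restrictions on the temperature and on the field made in \cite{LS2}. At $\beta=2$ and zero field we find the time scale and the jump rates in closed form. In contrast with the other regimes, the rotation of the spins survives in the limit. When the magnetization leaves a well, it moves to the next well in the direction of rotation with probability
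\[
\frac{\sin(2\pi/9)}{\sin(2\pi/9)+\sin(\pi/9)}\;\approx\;0.653\;.
\]
For a system of $N$ spins, a bias in this direction persists in the whole window $\beta=2+\lambda N^{-1/3}$, $\lambda\in\bb R$. Across the window the rates interpolate continuously between those of the two neighboring regimes of \cite{LS2}.

For a general field we classify the critical points without locating them. The remaining degenerate saddle points occur on explicit curves of parameters, on which the prefactor of the transition time acquires a factor $N^{\pm1/4}$.

The proofs rely on test functions and test flows, as in \cite{LS1}, and on the resolvent criterion of Landim, Marcondes and Seo \cite{LMS}. In two dimensions a divergence-free flow derives from a stream function, and near a saddle point the function and the flow are linked by a weighted Cauchy-Riemann system. At $\beta=2$ the leading term of the potential is harmonic, and this allows us to solve the system with Bessel functions. In the reversible case such a solution corresponds to a ground state of supersymmetric quantum mechanics with a monomial superpotential, for which we refer to \cite{JLL, Ar}.

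\section{Model and Results}

\subsection{Mean-field Potts Model and Spin Dynamics}

Identify $\bb R^2$ with $\bb C$, write $z\cdot z'$ for the scalar product, and let $v_k=e^{2\pi\ii k/3}$, $k\in\bb Z_3$. A configuration $\sigma\in\{v_0,v_1,v_2\}^N$ has magnetization $m=N^{-1}\sum_j\sigma_j$ and energy $\bb H_N=-N(|m|^2/2+h\cdot m)$, where $h\in\bb C$ is the external field. Let $\tau_j\sigma$ be obtained from $\sigma$ by multiplying $\sigma_j$ by $v_1$. In the dynamics of \cite{LS2} at inverse temperature $\beta>0$, the configuration $\sigma$ jumps to $\tau_j\sigma$ at rate
\[
\frac1N\exp\Big\{-\frac\beta3\sum_{k=0}^2\big[\bb H_N(\tau_j^k\sigma)-\bb H_N(\sigma)\big]\Big\}\;.
\]
The magnetization $\mf m_N(t)$ is an irreducible Markov chain on a finite subset $\Xi_N$ of the closed triangle $\Xi$ with vertices $v_0,v_1,v_2$. We denote its generator by $\mc L_N$, the expectation starting from $m$ by $\bb E_m$, and the hitting time of a set $\mc A$ by $T_{\mc A}$.

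The proportion of spins equal to $v_k$ is $x_k=(1+2m\cdot v_k)/3$. Set
\[
U(m)=-\frac\beta2|m|^2-\beta\,h\cdot m+\sum_kx_k\log(3x_k)\;,\qquad w(m)=(x_0x_1x_2)^{-1/6}\;.
\]
Thus $U$ is $\beta$ times the potential $F_\beta$ of \cite{LS2}. We write $U_\beta$ when $\beta$ varies. Throughout, $R$ is the counter-clockwise rotation by the angle $\alpha=\pi/6$.

Let $\mc E_N^i$, $i\in S$, be finitely many disjoint subsets of $\Xi_N$. Following \cite{BL, LMS}, we say that the magnetization is \emph{metastable} on these sets, in the time scale $\Theta_N$ and with rates $r(i,j)$, if the following holds for each $i\in S$ and each sequence of starting points in $\mc E_N^i$.
\begin{enumerate}
\item For every $t_0$, the expected time which $\mf m_N(\Theta_Nt)$, $0\le t\le t_0$, spends outside $\bigcup_j\mc E_N^j$ tends to $0$.
\item Once this time is removed, the index of the set occupied by $\mf m_N(\Theta_Nt)$ converges in law, in the Skorohod topology, to the Markov chain with rates $r$ started from $i$.
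\end{enumerate}
By \cite{Lan}, these two properties imply convergence in the soft topology, which is the formulation used in \cite{LS2}.

\subsection{The Critical Temperature}

Let $\beta=2$ and $h=0$. Let $\rho\approx0.716$ be the solution in $(0,1)$ of $1+2\rho=(1-\rho)e^{3\rho}$. By \cite[Propositions 4.2 and 4.4]{LS2} and their proofs, the local minima of $U$ are the points $\rho v_k$, and $\{U<0\}$ has three components $W_k$. The component $W_k$ contains the segment $(0,\rho v_k]$ and lies in the sector $|\arg(m\bar v_k)|<\pi/3$. Put
\[
\theta=-U(\rho)=-\log(1-\rho)-\rho-\rho^2\;,\qquad \nu=\frac1{\rho\sqrt{2\rho-1}}\;\cdot
\]
Fix $0<\epsilon<\theta$, and let $\mc E_N^k=\Xi_N\cap W_k\cap\{U<-\epsilon\}$.

\begin{theorem}\label{t1}
Let $\beta=2$ and $h=0$. The magnetization is metastable on $\mc E_N^0,\mc E_N^1,\mc E_N^2$ in the time scale $2\pi Ne^{\theta N}$, with rates
\[
r(k,k+1)=\frac2\nu\,\sin\frac{2\pi}9\;,\qquad r(k,k-1)=\frac2\nu\,\sin\frac{\pi}9\;\cdot
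\]
Moreover, uniformly in $m\in\mc E_N^0$,
\[
\bb E_m\big[T_{\mc E_N^1\cup\mc E_N^2}\big]=[1+o(1)]\,\frac{\pi\nu}{\cos(\pi/18)}\,Ne^{\theta N}\;.
\]
\end{theorem}

The next result describes the critical window. The sets $\mc E_N^k$ are the same as above, and $\varphi=(1+\sqrt5)/2$.

\begin{theorem}\label{t2}
There are continuous functions $\omega_\pm:\bb R\to[0,\infty)$ such that, for $h=0$ and $\beta_N=2+\lambda N^{-1/3}$, the magnetization is metastable on $\mc E_N^0,\mc E_N^1,\mc E_N^2$ in the time scale $2\pi N\exp\{-N\min U_{\beta_N}-\lambda^3/6\}$, with rates $r(k,k\pm1)=\omega_\pm(\lambda)/\nu$. They have the following properties.
\begin{enumerate}
\item $\omega_+(0)=2\sin(2\pi/9)$ and $\omega_-(0)=2\sin(\pi/9)$.
\item $\omega_+(\lambda)>\omega_-(\lambda)$ for all $\lambda$.
\item The function $Y=e^{\ii\pi/6}\omega_++e^{-\ii\pi/6}\omega_-$ satisfies $Y(-\lambda)\,\overline{Y(\lambda)}=3$. In particular, $\omega_-/\omega_+$ is even.
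\item Both functions tend to $\sqrt3\,\varphi$ as $\lambda\to+\infty$, and to $1/(\sqrt3\,\varphi)$ as $\lambda\to-\infty$.
\end{enumerate}
\end{theorem}

\subsection{General Temperature and External Field}

For $\beta>4/3$, let
\[
r_\beta=1-\frac2\beta-\frac2{3\beta}\log\Big(\frac{3\beta}2-2\Big)\;.
\]
For $\beta>2$, this is the intensity excluded in \cite[Remark 5.2]{LS2}.

\begin{proposition}\label{p1}
Let $\beta>0$ and $h\in\bb C$, with $(\beta,h)\ne(2,0)$.
\begin{enumerate}
\item The function $U$ has finitely many critical points. Near each of them, in suitable smooth coordinates $(a,b)$ and up to a constant, $U$ is one of
\[
a^2+b^q\;\;(q=2,4,6)\;,\qquad -a^2-b^2\;,\qquad \pm a^2+b^3\;,\qquad b^q-a^p\;.
\]
In the last case we call the point a saddle point, and $(p,q)$ is $(2,2)$, $(2,4)$ or $(4,2)$.
\item There is a degenerate saddle point if and only if $\beta>12/7$, $\beta\neq2$ and $h=-r_\beta v_k$ for some $k$. It is the point $(1-2/\beta)v_k$, of type $(2,4)$ if $\beta>2$ and of type $(4,2)$ if $\beta<2$. No other saddle point has the same height.
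\end{enumerate}
\end{proposition}

Fix $H\in\bb R$, and call \emph{wells} the connected components of $\{U<H\}$. Let $\Omega$ be a component of $\{U\le H\}$ which contains at least two wells, and denote these by $W_i$, $i\in S$. Take $\epsilon>0$ such that $\min_{W_i}U<H-\epsilon$ for all $i$, and let $\mc E_N^i=\Xi_N\cap W_i\cap\{U<H-\epsilon\}$.

\smallskip\noindent\textbf{Conductances.}
Suppose that $(\beta,h)\ne(2,0)$. By Proposition \ref{p1}, the saddle points of height $H$ all have the same type $(p,q)$. Let $\gamma_N=N^{1/p-1/q}e^{-NH}$. For such a saddle point $\sad$, set
\begin{equation}\label{omega}
\frac{\omega_\sad}{w(\sad)}=
\begin{cases}
\mu_\sad\big/\sqrt{-\det\nabla^2U(\sad)}&\text{if }(p,q)=(2,2)\;,\\
\Lambda_\beta&\text{if }(p,q)=(2,4)\;,\\
1/\Lambda_\beta&\text{if }(p,q)=(4,2)\;.
\end{cases}
\end{equation}
Here $-\mu_\sad$ is the negative eigenvalue of $R\,\nabla^2U(\sad)$, and
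\[
\Lambda_\beta=\frac{\Gamma(5/4)}{\Gamma(3/2)}\Big(\frac{36\,|\beta-2|^3}{\beta\,(3\beta-4)^2\,(7\beta-12)}\Big)^{1/4}\;.
\]
For $i\ne j$, let $\omega(i,j)$ be the sum of $\omega_\sad$ over the saddle points in $\overline{W_i}\cap\overline{W_j}$.

If $(\beta,h)=(2,0)$, the only level to consider is $H=0$. In this case we also call the origin a saddle point, and we put $\gamma_N=1$ and $\omega(k,k\pm1)=\omega_\pm(0)$. In all cases $\omega(i,i)=0$.

\smallskip\noindent\textbf{Masses.}
Summing over the points $m$ at which $U$ attains its minimum on $W_i$, each with its normal form $a^2+b^q$, let
\begin{equation}\label{mass}
M_N(i)=\sum_m\frac{8\,\Gamma(3/2)\,\Gamma(1+1/q)\,w(m)^3}{3\sqrt3\;|\det(\nabla a,\nabla b)(m)|}\;N^{3/2-1/q}\,e^{-NU(m)}\;.
\end{equation}
Let $\Theta_N$ be asymptotically equal to a positive multiple of $M_N(i_0)/\gamma_N$, for some $i_0\in S$. Define
\[
\nu_i=\lim_{N\to\infty}\frac{M_N(i)}{\gamma_N\Theta_N}\in[0,\infty]\;,\qquad S'=\{i\in S:\nu_i>0\}\;.
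\]
The chain on $S$ with rates $\omega$ is irreducible, by Lemma \ref{wells} below. Let $P(k,j)$ be the probability that this chain, started from $k$, first meets $S'$ at $j$, and let $\omega'(i,j)=\sum_k\omega(i,k)P(k,j)$.

\begin{theorem}\label{t3}
For every $\beta>0$, every $h\in\bb C$, and every choice of $H$, $\Omega$ and $i_0$, the magnetization is metastable on the sets $\mc E_N^i$, $i\in S'$, in the time scale $\Theta_N$, with rates $r(i,j)=\omega'(i,j)/\nu_i$.

Suppose moreover that $|S'|\ge2$ and $0<\nu_i<\infty$. Let $\mc A_N$ be the union of the sets $\mc E_N^j$, $j\in S'\setminus\{i\}$, and of $\{m\in\Xi_N\setminus\Omega:U(m)\le H\}$. Then, uniformly in $m\in\mc E_N^i$,
\begin{equation}\label{ek}
\bb E_m[T_{\mc A_N}]=[1+o(1)]\,\frac{M_N(i)}{\gamma_N\sum_{j\in S'\setminus\{i\}}\omega'(i,j)}\;\cdot
\end{equation}
\end{theorem}

Hence $(2,0)$ is the only value of $(\beta,h)$ at which the conductances are not symmetric. When the critical points are non-degenerate, the constants are those of \cite{LS1}. As in that article, the theorem is to be applied at each level $H$, and a well counts as a single state. We do not determine which local minimum is reached first inside a well that contains several.

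Section \ref{s3} collects the facts we need about the chain, and Section \ref{s4} those about the potential. The local problem at the monkey saddle is solved in Section \ref{s5}. Metastability is proved in Section \ref{s6}, and the properties of $\omega_\pm$ in Section \ref{s7}.

\section{Cycles and Flows}\label{s3}

\noindent\textbf{The stationary state.}
Consider the unnormalized measure
\[
\mu_N(m)=2\pi N\,3^{-N}\,\frac{N!}{\prod_k(Nx_k)!}\;e^{-\beta\bb H_N}\;,\qquad m\in\Xi_N\;.
\]
As observed in \cite{LS2}, the chain is a superposition of cycles. If $Nz$ is a sum of $N-1$ spins, the three oriented edges $e=(e^-,e^+)=(z+v_k/N,\,z+v_{k+1}/N)$ form a cycle with center $z_e=z$. These are the edges of the triangulation of $\Xi$ by equilateral triangles of side $\sqrt3/N$, and each of them belongs to exactly one cycle.

The chain jumps along $e$ at rate $x_k(e^-)\exp\{-\beta[\overline{\bb H}_N-\bb H_N(e^-)]\}$, where $\overline{\bb H}_N$ is the mean energy on the cycle. Let $c_N(e)$ be the product of this rate and $\mu_N(e^-)$. It has the same value on the three edges of a cycle. Therefore $\mu_N$ is stationary, and $c_N(e)$ is the geometric mean of the three numbers $x_k(e^-)\mu_N(e^-)$. By Stirling's formula, uniformly on compact subsets of the interior of $\Xi$,
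\begin{equation}\label{stirling}
\mu_N(m)=[1+o(1)]\,w(m)^3e^{-NU(m)}\;,\qquad c_N(e)=[1+o(1)]\,w(z_e)\,e^{-NU(z_e)}\;.
\end{equation}
On the whole of $\Xi$, both quantities equal $e^{-NU+o(N)}$. These estimates are locally uniform in $\beta$.

There are $2N^2/(3\sqrt3)$ lattice points per unit area. Laplace's method thus gives
\begin{equation}\label{laplace}
\mu_N(\mc E_N^i)=[1+o(1)]\,M_N(i)\;,\qquad \mu_N(U\ge H-\epsilon)=o(M_N(i))\;.
\end{equation}
For $(\beta,h)=(2,0)$, the eigenvalues of $\nabla^2U(\rho)$ are $2\rho(2\rho-1)/[(1+2\rho)(1-\rho)]$ and $2\rho/(1-\rho)$, while $x_0x_1x_2=(1+2\rho)(1-\rho)^2/27$. Hence, for $h=0$ and any sequence $\beta_N\to2$,
\begin{equation}\label{mass2}
\mu_N(\mc E_N^k)=[1+o(1)]\,2\pi N\nu\,e^{-N\min U_{\beta_N}}\;.
\end{equation}

\smallskip\noindent\textbf{The bilinear form.}
Write $df(e)=f(e^+)-f(e^-)$, and let
\begin{gather*}
\mc B_N(f,g)=\langle-\mc L_Nf,g\rangle_{\mu_N}=-\sum_ec_N(e)\,g(e^-)\,df(e)\;,\\
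\mc D_N(f)=\mc B_N(f,f)=\frac12\sum_ec_N(e)\,df(e)^2\;.
\end{gather*}
Since $df$ sums to zero on a cycle, we may subtract from $g(e^-)$ any constant which depends only on the cycle. Subtracting the mean of $g$ gives the sector condition
\begin{equation}\label{sector}
\mc B_N(f,g)^2\le\tfrac43\,\mc D_N(f)\,\mc D_N(g)\;.
\end{equation}

\begin{lemma}\label{flat}
Let $f_N$ be uniformly bounded, with $\mc D_N(f_N)\le e^{-NH+o(N)}$. Every subsequence has a further subsequence along which, for each $i\in S$, $f_N$ converges to a constant $f_i$ uniformly on compact subsets of $W_i$.
\end{lemma}

\begin{proof}
Given a compact subset of $W_i$, there is $c>0$ such that, for large $N$, any two of its lattice points are joined by a self-avoiding lattice path in $\{U\le H-c\}$. By the Schwarz inequality, the square of the increment of $f_N$ along this path is at most $2\mc D_N(f_N)\sum c_N(e)^{-1}\le e^{-cN+o(N)}$.
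\end{proof}

\noindent\textbf{From vector fields to flows.}
Let $\mf t_e$ be the unit vector along $e$, and let $\lozenge_e$ be the rhombus formed by the two lattice triangles adjacent to $e$. Let $g$ be a function on $\Xi$, and $X$ a bounded vector field supported away from $\partial\Xi$. Denote by $X_e$ the mean of $X$ on $\lozenge_e$, and put
\[
\delta_e=Nc_N(e)\,[g(z_e)-g(e^-)]-\mf t_e\cdot X_e\;,\qquad \mf E_N(g,X)=\frac1{N^2}\sum_e\frac{\delta_e^2}{c_N(e)}\;\cdot
\]
The rotation $R$ enters through the identity $z_e-e^-=R\,\mf t_e/N$. If $g$ is smooth on $\lozenge_e$, it shows that
\begin{equation}\label{delta}
\delta_e=\mf t_e\cdot\big[c_N(e)\,R^{-1}\nabla g(z'_e)-X_e\big]\quad\text{for some }z_e'\in\lozenge_e\;.
\end{equation}

\begin{lemma}\label{flow}
Let $\hat f$ be the piecewise linear interpolation of $f:\Xi_N\to\bb R$. Then
\[
\Big(\mc B_N(f,g)-\int X\cdot\nabla\hat f\Big)^2\le2\,\mc D_N(f)\,\mf E_N(g,X)\;.
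\]
\end{lemma}

\begin{proof}
On each lattice triangle, $\nabla\hat f=\frac{2N}{3\sqrt3}\sum df(e)\,\mf t_e$, the sum being over its three edges. The area of $\lozenge_e$ is $3\sqrt3/(2N^2)$, so $\int X\cdot\nabla\hat f=N^{-1}\sum_edf(e)\,\mf t_e\cdot X_e$. The difference to be estimated is thus $N^{-1}\sum_e\delta_e\,df(e)$, and the Schwarz inequality applies.
\end{proof}

We shall use fields of the form $\curl\psi=(\partial_y\psi,-\partial_x\psi)$. For a bounded domain $O$ with piecewise smooth boundary, oriented counter-clockwise,
\begin{equation}\label{stokes}
\int_O\curl\psi\cdot\nabla f=\oint_{\partial O}f\,d\psi\;.
\end{equation}

\section{Structure of the Potential}\label{s4}

\subsection{Critical Points}

The bifurcation set of $U$, including the butterfly point at $\beta=12/7$, is described in \cite{KM}, where the inverse temperature is $3\beta/2$. We give a direct proof of the facts needed here.

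\begin{proof}[Proof of Proposition \ref{p1}]
As $m$ approaches $\partial\Xi$,
\begin{equation}\label{bdry}
m\cdot\nabla U(m)=\sum_k(x_k-\tfrac13)\log(3x_k)+O(1)\;\longrightarrow\;+\infty\;.
\end{equation}
The critical points therefore form a compact subset of the interior. The normal forms will show that they are isolated, hence finite in number.

Let $l=2/(3\beta)$, $y_k=x_k/l$ and $\phi(y)=y\log y-y^2/2$. Up to an affine function, $U=l\sum_k\phi(y_k)$, and $\phi''(y)=1/y-1$. The Hessian vanishes only if all $y_k$ equal $1$, which at a critical point forces $(\beta,h)=(2,0)$. At a degenerate critical point the Hessian thus has rank one. By the splitting lemma, $U$ is then $\pm a^2$ plus a \emph{reduced function} of the other coordinate. The kernel is spanned by a vector $(t_k)$ such that $\sum_kt_k=0$ and $\phi''(y_k)t_k$ does not depend on $k$. There are two cases.

\smallskip\noindent\textbf{A. The common value of $\phi''(y_k)t_k$ is not zero.}
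We may take $t_k=y_k/(1-y_k)$, so that $t_k/y_k=1+t_k$. The third derivative of $U/l$ along the kernel is $-P$, where
\[
P=\sum_kt_k(1+t_k)^2=p_3+2p_2\;,\qquad p_n=\sum_kt_k^n\;.
\]
If $P\ne0$, the normal form is $\pm a^2+b^3$. Suppose that $P=0$. For $\sum_k\xi_k=0$, the coefficient of $s^4$ in $\sum_k\phi(y_k+st_k+s^2\xi_k)$ is
\[
\sum_k\Big\{\frac{\xi_k^2}{2t_k}-\frac{(1+t_k)^2\xi_k}2+\frac{t_k(1+t_k)^3}{12}\Big\}\;.
\]
The quartic coefficient of the reduced function of $U/l$ is the critical value of this expression in $\xi$. It is attained at $\xi_k=t_k(1+t_k)^2/2$, and it equals
\[
-\tfrac1{24}\,(6p_2+12p_3+10p_4+3p_5)=\tfrac34\,p_2>0\;.
\]
Here we used $p_3=-2p_2$ and Newton's identities $p_4=p_2^2/2$, $p_5=5p_2p_3/6$. Since $3t_0t_1t_2=p_3<0$, two of the $t_k$ are positive, and so are the corresponding $\phi''(y_k)$. The non-zero eigenvalue of the Hessian is therefore positive, and the normal form is $a^2+b^4$.

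\smallskip\noindent\textbf{B. The common value is zero.}
Then two of the $y_k$ equal $1$, say $y_1=y_2=1$ and $y_0=y_*:=3\beta/2-2\neq1$. This is the point $\sad=1-2/\beta$, and it is critical exactly when $h=-r_\beta$. Let $\kappa=\phi''(y_*)=3(2-\beta)/(3\beta-4)$. Put $y=(y_*-2d,\,1+d+s,\,1+d-s)$, which means that $m=\sad+l(-3d+\ii\sqrt3\,s)$. By Taylor's formula,
\begin{equation}\label{taylor}
\begin{aligned}
\frac{U-U(\sad)}l={}&2\kappa d^2-ds^2+\frac{s^4}6\\
&+\Big(\frac4{3y_*^2}-\frac13\Big)d^3+d^2s^2-\frac{ds^4}2+\frac{s^6}{15}+O(d^4+s^8)\;.
\end{aligned}
\end{equation}
The critical point in $d$ is $s^2/(4\kappa)+O(s^4)$, so the reduced function of $U/l$ is $\frac{4\kappa-3}{24\kappa}s^4+O(s^6)$. If $\beta>2$, then $\kappa<0$ and we have a saddle point of type $(2,4)$. If $12/7<\beta<2$, then $0<\kappa<3/4$ and the type is $(4,2)$. If $\beta<12/7$, the normal form is $a^2+b^4$. If $\beta=12/7$, then $\kappa=3/4$ and $y_*=4/7$. The reduced function is then $3s^6/20+O(s^8)$, and the normal form is $a^2+b^6$.

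\smallskip\noindent\textbf{C. The heights of the other saddle points.}
Let $h=-r_\beta$, $\beta>12/7$, $\beta\ne2$, and put $G(y)=y-1-\log y$. Note that $r_\beta=lG(y_*)>0$. On the real axis, with $m=x+\ii y$,
\[
\partial_x^2U=\frac2{(1+2m)(1-m)}-\beta\;,\qquad \partial_y^2U=\frac2{1-m}-\beta\;.
\]
The first function is strictly convex. Hence the restriction of $U$ to the axis has at most three critical points, and they are non-degenerate if there are three. The second function has the sign of $m-\sad$.

If $\beta>2$, then $\sad>0$ is a local maximum of the restriction, and the other two critical points are lower. If $\beta<2$, the restriction is strictly convex on $(-1/2,0]$, and $\sad$ is its only critical point there. The next critical point to the right, if any, is higher than $\sad$, and a third one is a local minimum of $U$. So no other saddle point on the axis has height $U(\sad)$.

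In both cases $U$ has no local minimum in $(-1/2,0]$. By exchanging coordinates, we see that a global minimum satisfies $x_0\le\min\{x_1,x_2\}$, and hence $\Re m\le0$. There are therefore two conjugate global minima off the axis. It remains to show that there is no other critical point off the axis.

The critical points solve $G(y_1)=G(y_2)=G(y_0)-G(y_*)$. For $\tau>0$, let $y_1<1<y_2$ be the solutions of $G(y)=\tau$, let $\Sigma(\tau)=y_1+y_2$, and let $y_0=y_*+2-\Sigma$. We must show that
\[
D(\tau)=G(y_0)-G(y_*)-\tau
\]
has at most one zero. With $t_k=y_k/(1-y_k)$, we have $\Sigma'=-t_1-t_2$ and $\Sigma''=\sum_{k=1,2}t_k(1+t_k)^2$. If $2s=y_2-y_1$, then $\Sigma=2s\coth s$ and $y_1y_2=(s/\sinh s)^2$, and
\[
0\;<\;\Sigma'=\frac{\Sigma-2y_1y_2}{\Sigma-y_1y_2-1}\;\le\;\frac43\;\cdot
\]
Indeed, the upper bound is equivalent to $s\coth s+(s/\sinh s)^2\ge2$, a known inequality of Wilker type, which follows from
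\[
s\sinh s\cosh s+s^2-2\sinh^2s=\sum_{n\ge3}\frac{(n-2)(2s)^{2n}}{2\,(2n)!}\;\cdot
\]
Thus $D$ is defined on an interval $(0,\tau_0)$. At a zero of $D'=(1/y_0-1)\Sigma'-1$ we have $t_0=\Sigma'\in(0,4/3]$ and $\sum_kt_k=0$. As $t_1t_2<0$,
\[
t_0D''=\sum_kt_k(1+t_k)^2=4t_0^2-(4-3t_0)\,t_1t_2>0\;.
\]
Every critical point of $D$ is a strict local minimum, so there is at most one. Since $D(0+)=0$, Rolle's theorem completes the proof.
\end{proof}

\subsection{Wells and Saddle Points}

\begin{lemma}\label{wells}
The set $\Omega$ is the union of the sets $\overline{W_i}$, $i\in S$, and $\{U\le H\}\setminus\Omega$ is compact. The closures of two different wells meet only at saddle points of height $H$.
\end{lemma}

\begin{proof}
By \eqref{bdry}, each well contains a critical point, so there are finitely many wells. Let $U(m)=H$. If $m$ is an interior point and not a local minimum, the local form of $U$ shows that $m$ lies in the closure of $\{U<H\}$. If $m$ is not a saddle point either, it has a neighborhood whose intersection with $\{U<H\}$ is connected.

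If $m\in\partial\Xi$, then by \eqref{bdry} there is $t_0>0$ such that $U((1-t)m')$ strictly decreases in $t\in[0,t_0]$ for all $m'\in\Xi$ near $m$. For $m'$ close enough to $m$, the points $(1-t_0)m'$ lie in a single well. So $m$ is in the closure of exactly one well.

Hence $\{U\le H\}$ consists of the closures of the wells and of finitely many isolated points, and the lemma follows.
\end{proof}

\begin{lemma}\label{coord}
At a saddle point $\sad$ of type $(p,q)$, the coordinates can be chosen so that
\begin{equation}\label{adapt}
\frac{\curl b}{|\nabla b|}=\frac{R^{-1}\nabla a}{|\nabla a|}\quad\text{at }\sad\;.
\end{equation}
They are then positively oriented, and
\[
\omega_\sad=w(\sad)\,\frac{|\nabla a(\sad)|}{|\nabla b(\sad)|}\,\frac{\Gamma(1+1/q)}{\Gamma(1+1/p)}\;\cdot
\]
\end{lemma}

\begin{proof}
Up to the sign of $b$, condition \eqref{adapt} says that $\nabla b\cdot R^{-1}\nabla a=0$. It implies that $\det(\nabla a,\nabla b)=|\nabla a|\,|\nabla b|\cos\alpha$.

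Let $p=q=2$. Replacing $(a,b)$ by $(a\cosh s+b\sinh s,\,a\sinh s+b\cosh s)$ preserves $b^2-a^2$, and $\nabla b\cdot R^{-1}\nabla a\to\pm\infty$ as $s\to\pm\infty$. So \eqref{adapt} can be achieved. Then $\nabla a$ is an eigenvector of $(\nabla^2U)R^{-1}$, the transpose of $R\nabla^2U$, with eigenvalue $-2|\nabla a|^2\cos\alpha$. Since $\det\nabla^2U=-4\det(\nabla a,\nabla b)^2$, the formula agrees with \eqref{omega}.

In the degenerate cases take $\sad$ real, as in \eqref{taylor}. The coordinate which appears squared has a horizontal gradient, of length $|2\kappa/(9l)|^{1/2}$. The parameter in the splitting lemma may be any linear form which does not vanish on the kernel. We can thus prescribe the direction of the other gradient so that \eqref{adapt} holds. The vertical component of this gradient has modulus $|(4\kappa-3)/(216\,\kappa l^3)|^{1/4}$, which is $\cos\alpha$ times its length. The fourth power of the ratio of the first length to the second is therefore
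\[
\frac{6\,l\,|\kappa|^3}{3-4\kappa}=\frac{36\,|\beta-2|^3}{\beta\,(3\beta-4)^2\,(7\beta-12)}\;\cdot\qedhere
\]
\end{proof}

\section{The Monkey Saddle}\label{s5}

For $h=0$ and $\beta_N=2+\lambda N^{-1/3}$, Taylor's formula gives
\begin{equation}\label{blowup}
NU_{\beta_N}(N^{-1/3}z)+\frac{\lambda^3}6=V_\lambda(z)+O(N^{-1/3}|z|^4)\;,
\end{equation}
where
\[
V_\lambda(z)=\frac{\lambda^3}6-\frac\lambda2|z|^2-\frac13\Re z^3=\frac16\prod_k(\lambda-2z\cdot v_k)\;.
\]
In view of \eqref{delta}, we study on the whole plane, with $V=V_\lambda$, the system
\begin{equation}\label{CR}
e^{-V}R^{-1}\nabla g=\curl\psi\;.
\end{equation}

\subsection{Solutions of Finite Energy}

Let $\mc H_V$ be the space of functions $g\in H^1_{\rm loc}(\bb C)$ such that $\|g\|_V^2=\int e^{-V}|\nabla g|^2<\infty$. Let $C_k$ be the sector $|\arg(z\bar v_k)|<2\pi/9$. Outside these three sectors, $-\Re z^3\ge|z|^3/2$.

Fix smooth functions $\eta_k$ which, on $\{|z|\ge1\}$, are homogeneous of degree zero, equal to $1$ on $C_k$, and equal to $0$ on the other two sectors. They belong to $\mc H_V$. We call $g$ \emph{regular} if it differs from a linear combination of the $\eta_k$ by an element of $C_c^\infty$.

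\begin{lemma}\label{dense}
For $g\in\mc H_V$ there are numbers $g[k]$, called the limits of $g$, such that $g((x+\ii y)v_k)\to g[k]$ as $x\to\infty$, for almost every $y$. The function $g$ can be approximated in $\|\cdot\|_V$ by regular functions with the same limits. The functions whose limits vanish form a Hilbert space.
\end{lemma}

\begin{proof}
For $L$ large, $-\partial_xV=\Re z^2+\lambda x\ge1$ on $C'=C_0\cap\{x>L\}$. On almost every horizontal half-line of $C'$, the function $g$ therefore has a limit $\ell(y)$, and
\[
e^{-V(x,y)/2}\,|g(x,y)-\ell(y)|\le\int_x^\infty e^{-(t-x)/2}\,e^{-V(t,y)/2}\,|\partial_xg(t,y)|\,dt\;.
\]
Since $\partial_yg$ is square integrable on horizontal half-strips, $\ell$ is almost everywhere equal to a constant $g[0]$. By Young's inequality,
\begin{equation}\label{hardy}
\int_{C'}e^{-V}(g-g[0])^2\le4\,\|g\|_V^2\;.
\end{equation}
The same holds in the other two sectors. Together with the Poincar\'e inequality on discs, this gives the last assertion.

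To prove the approximation we may assume, by truncation, that $g$ is bounded. By \eqref{hardy}, $g-\sum_kg[k]\eta_k$ then belongs to $L^2(e^{-V})$, and so does its gradient. It remains to cut it off at infinity and to mollify.
\end{proof}

Since $-V_\lambda(-z)=V_{-\lambda}(z)$, the lemma applies to $\psi(-\,\cdot\,)$ when $\psi\in\mc H_{-V}$, and we call $\psi$ regular if $\psi(-\,\cdot\,)$ is. Thus $\psi$ has limits in the directions $-v_k$. Let $[\psi]_k$ be its limit in the direction $e^{\ii\pi/3}v_k$ minus its limit in the direction $e^{-\ii\pi/3}v_k$.

Outside a compact set, the gradient of a regular $\psi$ is supported in the sectors $|\arg(z\bar v_k)|\le\pi/9$, on which the $\eta_j$ are constant. By \eqref{stokes} and by density,
\begin{equation}\label{pairing}
\int\curl\psi\cdot\nabla f=\sum_kf[k]\,[\psi]_k\;,\qquad f\in\mc H_V\;,\ \psi\in\mc H_{-V}\;.
\end{equation}
Let $E(g,\psi)$ be the $L^2$ norm of $e^{-V/2}R^{-1}\nabla g-e^{V/2}\curl\psi$, and let $\mathbf 1_j$ be the vector with $j$-th coordinate $1$ and the other coordinates $0$.

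\begin{lemma}\label{exist}
For each $u\in\bb R^3$, the system \eqref{CR} has a solution in $\mc H_V\times\mc H_{-V}$ such that $g$ has limits $u$. It is unique up to a constant added to $\psi$. Denote its currents by $I_j(u)=[\psi]_j$. If $(g,\psi)\in\mc H_V\times\mc H_{-V}$ is any pair such that $g$ has limits $u$, and if $f\in\mc H_V$ has limits $\mathbf 1_j$, then
\begin{equation}\label{stab}
\big|\,[\psi]_j-I_j(u)\,\big|\le3\,E(g,\psi)\,\|f\|_V\;.
\end{equation}
\end{lemma}

\begin{proof}
Since $\xi\cdot R^{-1}\xi=|\xi|^2\cos\alpha$, the Lax-Milgram theorem provides $g$ with limits $u$ such that $e^{-V}R^{-1}\nabla g$ is divergence free. This field is the curl of a function $\psi$, and $\|\psi\|_{-V}=\|g\|_V$.

Consider now any pair such that $g$ has zero limits. Multiply the field which defines $E$ by $e^{-V/2}\nabla g$ and integrate. By \eqref{pairing} we get $\|g\|_V\cos\alpha\le E$, and hence $\|\psi\|_{-V}\le E+\|g\|_V\le3E$. Applied to the difference of two pairs, this proves uniqueness and, by \eqref{pairing} again, the bound \eqref{stab}.
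\end{proof}

The problem is invariant under the rotation by $2\pi/3$, so we may define
\begin{equation}\label{defom}
\omega_\pm(\lambda)=-\sqrt3\;I_{k\pm1}(\mathbf 1_k)\;.
\end{equation}
The factor $\sqrt3$ is $w(0)$. Write $\omega(k,k\pm1)=\omega_\pm(\lambda)$. Since $\sum_jI_j(u)=0$,
\begin{equation}\label{currents}
\sqrt3\,\sum_jI_j(u)\,f_j=\sum_{i,j}\omega(i,j)\,u_i\,(f_i-f_j)\;,\qquad u,f\in\bb R^3\;.
\end{equation}
By linearity, all this extends to complex-valued functions. For $u_k=v_k$, formula \eqref{currents} gives $I_k(u)=Y(\lambda)\,v_k$, with $Y$ as in Theorem \ref{t2}.

\subsection{The Explicit Solution}

\begin{proposition}\label{bessel}
We have $Y(0)=\sqrt3\,e^{\ii\alpha/3}$. Equivalently, $\omega_+(0)=2\sin(2\pi/9)$ and $\omega_-(0)=2\sin(\pi/9)$.
\end{proposition}

\begin{proof}
In any holomorphic coordinate, \eqref{CR} reads
\begin{equation}\label{CR2}
\partial\psi=-\ii e^{\ii\alpha}e^{-V}\partial g\;,\qquad \bar\partial\psi=\ii e^{-\ii\alpha}e^{-V}\bar\partial g\;.
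\end{equation}
On $\bb C\setminus\{0\}$ we use the local coordinate
\[
\zeta=\frac{e^{-\ii\alpha}z^3}{6\cos\alpha}=re^{\ii\vartheta}\;,\qquad\vartheta=3\arg z-\alpha\;.
\]
It is chosen so that $-V_0=\Re\zeta+\Re(e^{2\ii\alpha}\zeta)$. Let $K_s=K_{-s}$ be the modified Bessel function of the second kind, and let $k_s=K_s(r)e^{\ii s\vartheta}$. The recurrence relations $K_s'\pm sK_s/r=-K_{s\mp1}$ say that $\partial_\zeta k_s=-k_{s-1}/2$ and $\partial_{\bar\zeta}k_s=-k_{s+1}/2$. It follows that the forms
\begin{align*}
dg&=e^{-\Re\zeta}\,\big(k_{-2/3}\,d\zeta+k_{1/3}\,d\bar\zeta\,\big)\;,\\
d\psi&=-\ii\,e^{\Re(e^{2\ii\alpha}\zeta)}\big(e^{\ii\alpha}k_{-2/3}\,d\zeta-e^{-\ii\alpha}k_{1/3}\,d\bar\zeta\,\big)
\end{align*}
are closed. The rotation $z\mapsto v_1z$ increases $\vartheta$ by $2\pi$ and multiplies them by $v_1$, so they are single-valued in $z$. They are bounded near $z=0$, because $K_s(r)=O(r^{-|s|})$ and $d\zeta=O(|z|^2)\,dz$. They are therefore the differentials of locally Lipschitz functions $g$, $\psi$ which vanish at $0$. These functions solve \eqref{CR2}, and $g(v_1z)=v_1g(z)$, $\psi(v_1z)=v_1\psi(z)$.

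At infinity $K_s(r)=O(e^{-r})$. Up to a polynomial factor, $e^{-V}|\nabla g|^2=e^{V}|\nabla\psi|^2$ is thus bounded by
\[
\exp\{r\cos(\vartheta+2\alpha)-r\cos\vartheta-2r\}\le\exp\{-2r(1-\sin\alpha)\}\;,
\]
and both functions have finite energy.

The gradient of $g$ decays exponentially in $r$ on the sector $|\vartheta|\le\pi/2$, whose interior contains the direction $v_0$. We may therefore compute $g[0]$ on the ray $\vartheta=0$:
\[
g[0]=\int_0^\infty e^{-r}\,\big[K_{2/3}(r)+K_{1/3}(r)\big]\,dr\;>\;0\;.
\]
Likewise, the limit of $\psi$ in the direction $e^{\ii\pi/3}$ may be computed on the ray $\vartheta=\pi-2\alpha$. On this ray $e^{-\ii\vartheta}=-e^{2\ii\alpha}$, so that
\[
d\psi=-\ii\,e^{\ii(\pi+\alpha)/3}\,e^{-r}\,\big[K_{2/3}(r)+K_{1/3}(r)\big]\,dr\;.
\]
The limit is $-\ii e^{\ii(\pi+\alpha)/3}g[0]$, and the limit in the direction $e^{-\ii\pi/3}$ is $\bar v_1$ times this number. Hence $[\psi]_0=\sqrt3\,e^{\ii\alpha/3}g[0]$. As $g[k]=v_k\,g[0]$, this gives $Y(0)$. Finally, $\omega_\pm\sin(\pi/3)=\pm\operatorname{Im}(e^{\pm\ii\pi/6}\,Y)$.
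\end{proof}

\section{Metastability}\label{s6}

We treat together the setting of Theorem \ref{t3} and that of Theorem \ref{t2}. In the latter, $U$ and the wells are those of $(\beta,h)=(2,0)$, while $H=0$, $\gamma_N=e^{\lambda^3/6}$ and $\omega(k,k\pm1)=\omega_\pm(\lambda)$. The mass $M_N(k)$ is given by \eqref{mass2}, and \eqref{stirling} is used with $U_{\beta_N}$.

\subsection{Test Functions}

\begin{proposition}\label{test}
For every $u\in\bb R^S$ and $\eta>0$, there are uniformly bounded functions $g_N$ on $\Xi$ with the following properties.
\begin{enumerate}
\item For large $N$, $g_N=u_i$ on $\mc E_N^i$, and $g_N=0$ on $\{U\le H\}\setminus\Omega$.
\item $\mc D_N(g_N)=O(\gamma_N)$.
\item Suppose that, along a subsequence, $\mc D_N(f_N)\le L\gamma_N$ and $f_N\to f_i$ uniformly on compact subsets of $W_i$, for each $i\in S$. Then, along this subsequence,
\[
\limsup\,\Big|\frac{\mc B_N(f_N,g_N)}{\gamma_N}-\sum_{i,j}\omega(i,j)\,u_i\,(f_i-f_j)\Big|\le\eta\sqrt L\;.
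\]
\end{enumerate}
\end{proposition}

\begin{proof}
We define smooth functions $g_N$, $\psi_N$ on small, fixed neighborhoods $O_\sad$ of the saddle points of height $H$ in $\Omega$. We let $X_N=\curl\psi_N$ on these neighborhoods, and $X_N=0$ elsewhere. An edge is called \emph{inner} if $\lozenge_e\subset O_\sad$ for some $\sad$.

\smallskip\noindent\textbf{Step 1: A saddle point of type $(p,q)$.}
In the coordinates of Lemma \ref{coord}, let $O_\sad=\{a^p<\delta,\,b^q<\delta\}$. Let $u_\pm$ be the value of $u$ at the well which contains $O_\sad\cap\{U<H,\,\pm a>0\}$. Take a non-zero $\chi\in C_c^\infty(\bb R)$ with $0\le\chi\le1$. For $n=2,4$, let $Z_n=\int e^{-s^n}ds=2\Gamma(1+1/n)$ and
\[
G_n(t)=\frac1{Z_n}\int_{-\infty}^t\chi_n(s)\,e^{-s^n}\,ds\;,
\]
where $\chi_n$ is the multiple of $\chi$ for which $G_n(\infty)=1$. With $A=N^{1/p}a$ and $B=N^{1/q}b$, set
\begin{equation}\label{local}
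g_N=u_-+(u_+-u_-)\,G_p(A)\;,\qquad \psi_N=\gamma_N\,\omega_\sad\,(u_+-u_-)\,G_q(B)\;.
\end{equation}
Evaluate $A$ and $B$ at $z_e$. By \eqref{stirling}, \eqref{delta} and Lemma \ref{coord}, locally uniformly in $(A,B)$,
\[
\frac{\delta_e}{N^{1/p}e^{-NH}}=\frac{w(\sad)(u_+-u_-)}{Z_p}\,\big(\mf t_e\cdot R^{-1}\nabla a(\sad)\big)\,e^{-B^q}\,[\chi_p(A)-\chi_q(B)]+o(1)\;.
\]
On all inner edges, both $\delta_e^2/c_N(e)$ and $N^2c_N(e)\,dg_N(e)^2$ are at most
\[
K\,N^{2/p}e^{-NH}\big(\mathbf 1\{|A|\le K\}\,e^{-B^q}+\mathbf 1\{|B|\le K\}\,e^{-A^p}\big)\;,
\]
with $K$ depending on $\chi$. The number of edges per unit area in the $(A,B)$ plane is of order $N^{2-1/p-1/q}$. By dominated convergence, the inner edges contribute $O(\gamma_N)$ to $\mc D_N(g_N)$, and their contribution to $\mf E_N(g_N,X_N)/\gamma_N$ converges to
\[
C\iint e^{-A^p-B^q}\,[\chi_p(A)-\chi_q(B)]^2\,dA\,dB\;.
\]
The constant $C$ does not depend on $\chi$, so this limit tends to $0$ as $\chi\uparrow1$.

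On $\partial O_\sad$, the measure $d\psi_N$ is supported near the two points $(\pm\delta^{1/p},0)$, where it has masses $\pm\gamma_N\omega_\sad(u_+-u_-)$.

\smallskip\noindent\textbf{Step 2: The monkey saddle.}
Let $O_\sad$ be the disc $\{|m|<\delta\}$. By Lemmata \ref{dense} and \ref{exist}, there is a regular pair $(g,\psi)$ such that $g$ has limits $u$, $[\psi]_k=I_k(u)$, and $E(g,\psi)$ is as small as we wish. Set
\[
g_N(m)=g(z)\;,\qquad \psi_N(m)=\sqrt3\,\gamma_N\,\psi(z)\;,\qquad z=N^{1/3}m\;.
\]
On the disc, the error in \eqref{blowup} is at most $C\delta|z|^3$. Outside a compact set, $-\Re z^3\ge|z|^3/2$ on the support of $\nabla g$, and $\Re z^3\ge|z|^3/2$ on the support of $\nabla\psi$. If $\delta$ is small, $\delta_e^2/c_N(e)$ and $N^2c_N(e)\,dg_N(e)^2$ are thus $O(N^{2/3}e^{-|z|^3/12})$ on inner edges. By \eqref{stirling}, \eqref{delta} and dominated convergence, these edges contribute $O(\gamma_N)$ to $\mc D_N(g_N)$, and their contribution to $\mf E_N(g_N,X_N)/\gamma_N$ converges to an absolute constant times $E(g,\psi)^2$.

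Recall that $U=-\Re m^3/3+O(|m|^4)$. For small $\delta$, the set $\overline{W_k}\cap\overline{O_\sad}$ lies in the sector $|\arg(m\bar v_k)|\le\pi/5$, which is narrower than $C_k$. The arc of $\partial O_\sad$ on which $|\arg(m\bar v_k)|\le\pi/9$ lies in $W_k$. For large $N$, the measure $d\psi_N$ on $\partial O_\sad$ is supported on these three arcs, where it has masses $\sqrt3\,\gamma_NI_k(u)$.

\smallskip\noindent\textbf{Step 3: Conclusion.}
By Lemma \ref{wells}, the sets $\overline{W_i}\setminus\bigcup O_\sad$ and $\{U\le H\}\setminus\Omega$ are compact and pairwise disjoint. Outside $\bigcup O_\sad$, let $g_N=u_i$ on a small fixed neighborhood of $\overline{W_i}\setminus\bigcup O_\sad$, and $g_N=0$ elsewhere.

For large $N$, the functions of Steps 1 and 2 equal $u_i$ on $\mc E_N^i\cap O_\sad$, and on a fixed neighborhood of $\overline{W_i}\cap\partial O_\sad$. This proves (1). It also gives $c>0$ such that, for an edge which is not inner, $g_N$ is constant on $\lozenge_e\cap\Xi$ unless $U(z_e)>H+c$. Similarly, $X_N$ vanishes on the rhombus of such an edge unless $U(z_e)<H-c$. Since $|X_N|\le e^{-NH+o(N)}$, these edges contribute at most $e^{-N(H+c)+o(N)}=o(\gamma_N)$ to $\mc D_N(g_N)$ and to $\mf E_N(g_N,X_N)$.

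This proves (2), and shows that we can arrange $\limsup\mf E_N(g_N,X_N)/\gamma_N\le\eta^2/2$. The measures $d\psi_N$ on the boundaries have total variation $O(\gamma_N)$, and they are supported in fixed compact subsets of the wells. By \eqref{stokes}, and by \eqref{currents} in the case of Step 2,
\[
\frac1{\gamma_N}\int X_N\cdot\nabla\hat f_N=\frac1{\gamma_N}\sum_\sad\oint_{\partial O_\sad}\hat f_N\,d\psi_N\;\longrightarrow\;\sum_{i,j}\omega(i,j)\,u_i\,(f_i-f_j)\;.
\]
Property (3) now follows from Lemma \ref{flow}.
\end{proof}

The proposition implies that $\omega_\pm(\lambda)\ge0$. Indeed, let $f_N(m)$ be the probability of reaching $\mc E_N^j$ from $m$ before the other two sets. If $g_N$ is built for $u=\mathbf 1_j$, then $\mc D_N(f_N)=\mc B_N(f_N,g_N)$, so $\mc D_N(f_N)=O(\gamma_N)$ by \eqref{sector}. If $g_N$ is built for $u=\mathbf 1_i$, $i\ne j$, then $\mc B_N(f_N,g_N)\le0$. By Lemma \ref{flat} and property (3), $\omega(i,j)\ge0$.

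\subsection{Convergence and Transition Times}

We use the following criterion \cite[Theorem 2.3]{LMS}. Let $\mf L$ be the generator of a Markov chain on $S'$ with rates $r$. The magnetization is metastable on the sets $\mc E_N^i$, $i\in S'$, in the time scale $\Theta_N$ and with rates $r$, if and only if for all $s>0$ and $u\in\bb R^{S'}$ the solution of
\begin{equation}\label{res}
(s-\Theta_N\mc L_N)\,f_N=s\sum_{i\in S'}u_i\,\mathbf 1_{\mc E_N^i}
\end{equation}
converges uniformly on each $\mc E_N^i$ to $f_i$, where $(s-\mf L)f=su$.

\begin{proof}[Proof of Theorem \ref{t3}]
The solution of \eqref{res} is bounded by $\max|u_i|$. Extend $u$ by zero to $S$, and let $g_N$ be given by Proposition \ref{test} with $\eta=1$. The right-hand side of \eqref{res} equals $sg_N$ on $\{U<H-\epsilon\}$. Take the scalar product of \eqref{res} with $f_N-g_N$, and divide by $\gamma_N\Theta_N$. By \eqref{laplace} and \eqref{sector},
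\[
\frac{s\,\|f_N-g_N\|^2_{L^2(\mu_N)}}{\gamma_N\Theta_N}+\frac{\mc D_N(f_N)}{\gamma_N}=\frac{\mc B_N(f_N,g_N)}{\gamma_N}+o(1)\le C\sqrt{\frac{\mc D_N(f_N)}{\gamma_N}}+o(1)\;.
\]
Both terms on the left are therefore bounded. Let $f\in\bb R^S$ be a subsequential limit, as in Lemma \ref{flat}. If $\nu_i=\infty$, the bound on the first term shows that $f_i=u_i$.

If $\nu_i<\infty$, take the scalar product of \eqref{res} with the test function built for $\mathbf 1_i$. Letting $N\to\infty$ and then $\eta\to0$, we obtain
\[
s\,\nu_i\,(f_i-u_i)+\sum_j\omega(i,j)\,(f_i-f_j)=0\;.
\]
For $i\notin S'$, this says that $f$ is harmonic at $i$ for the rates $\omega$. Hence $f_k=\sum_{j\in S'}P(k,j)f_j$ for all $k$. For $i\in S'$ the sum above then equals $\sum_{j\in S'}\omega'(i,j)(f_i-f_j)$. Thus $(s-\mf L)f=su$ on $S'$, with $r(i,j)=\omega'(i,j)/\nu_i$. This equation determines $f$, so the whole sequence converges, and metastability follows.

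We turn to \eqref{ek}. Fix points $m_N\in\mc E_N^i$. Let $f_N(m)$ now be the probability of reaching $m_N$ from $m$ before $\mc A_N$, and let $f_N^*$ be the same function for the time-reversed chain. For every $g$ equal to $1$ at $m_N$ and to $0$ on $\mc A_N$,
\[
\mc B_N(f_N,g)=\mc D_N(f_N)=\mc D_N(f_N^*)=\mc B_N(g,f_N^*)\;.
\]
The choice $g(m)=\bb E_m[T_{\mc A_N}]/\bb E_{m_N}[T_{\mc A_N}]$ gives the classical identity
\[
\bb E_{m_N}[T_{\mc A_N}]=\frac1{\mc D_N(f_N)}\sum_m\mu_N(m)\,f_N^*(m)\;.
\]
The choice of the test function built for $\mathbf 1_i$ gives $\mc D_N(f_N)=O(\gamma_N)$, by \eqref{sector}. By Lemma \ref{flat}, $f_N^*\to1$ on $\mc E_N^i$. The sets $\mc E_N^k$, $k\notin S'$, and $\{U\ge H-\epsilon\}$ have mass $o(M_N(i))$, so the sum is $[1+o(1)]M_N(i)$.

A subsequential limit $f$ of $f_N$ equals $\mathbf 1_i$ on $S'$. If $k\notin S'$ and $g_N$ is built for $\mathbf 1_k$, then $\mc B_N(f_N,g_N)=0$, so $f$ is harmonic at $k$. Hence $f_k=P(k,i)$. Proposition \ref{test} with $u=\mathbf 1_i$ finally gives
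\[
\frac{\mc D_N(f_N)}{\gamma_N}\;\longrightarrow\;\sum_k\omega(i,k)\,[1-P(k,i)]=\sum_{j\in S'\setminus\{i\}}\omega'(i,j)\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} and of metastability in Theorem \ref{t2}]
In the stated time scales, \eqref{mass2} gives $\nu_k=\nu$ for all $k$. Thus $S'=S$, and the preceding proof yields the rates $\omega_\pm(\lambda)/\nu$. Their values at $\lambda=0$ are given by Proposition \ref{bessel}. The mean transition time follows from \eqref{ek}, since $\omega_+(0)+\omega_-(0)=2\cos(\pi/18)$.
\end{proof}

\section{The Critical Window}\label{s7}

It remains to prove the continuity of $\omega_\pm$ and assertions (2)--(4) of Theorem \ref{t2}.

\smallskip\noindent\textbf{Continuity.}
Fix $\lambda_0$ and $u$. Choose a regular pair which has the limits and the currents of the solution at $\lambda_0$, and for which $E(g,\psi)$ is small at $\lambda_0$. By dominated convergence, $E(g,\psi)$ and $\|\eta_j\|_V$ are continuous in $\lambda$. The bound \eqref{stab} shows that $I_j(u)$ is continuous at $\lambda_0$.

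\smallskip\noindent\textbf{Non-reversibility.}
Let $g_k$ be the solution with limits $\mathbf 1_k$. By \eqref{pairing} and \eqref{defom},
\[
\omega_+-\omega_-=\sqrt3\int e^{-V}(R-R^{-1})\nabla g_0\cdot\nabla g_1=\sqrt3\int e^{-V}\det(\nabla g_0,\nabla g_1)\;.
\]
We show that the determinant never vanishes, by the argument of the Rad\'o-Kneser-Choquet theorem (cf.\ \cite{AN}). Then $\omega_+\ne\omega_-$ for all $\lambda$, and (2) follows from (1) by continuity.

Suppose that a non-trivial linear combination $g$ of $g_0$ and $g_1$ has a critical point $z_0$. The function $g$ is not constant, and it is real-analytic, since $\cos\alpha\,\Delta g=\nabla V\cdot R^{-1}\nabla g$. For a component $D$ of $\{g\ne g(z_0)\}$, let $f_D=(g-g(z_0))\mathbf 1_D\in\mc H_V$. Then $\int\curl\psi\cdot\nabla f_D=\cos\alpha\,\|f_D\|_V^2>0$. By \eqref{pairing}, $f_D[k]\ne0$ for some $k$. Two different components cannot share the same $k$, because $f_Df_{D'}=0$. So there are at most three components, and each is unbounded.

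On the other hand, the leading term of $g-g(z_0)$ at $z_0$ is a harmonic polynomial of degree at least two. There are thus four short segments issuing from $z_0$, in cyclic order, on which the sign of $g-g(z_0)$ alternates. Two of them, necessarily of the same sign, lie in one component $D$. They can be closed up to a Jordan curve in $D\cup\{z_0\}$, which encloses one of the other two segments. The component of that segment is bounded, a contradiction.

\smallskip\noindent\textbf{Duality.}
We exchange the function and the stream function, as in the duality of Keller \cite{Ke} and Dykhne \cite{Dy}. Let $(g,\psi)$ be the solution for $V_\lambda$ with $g[k]=v_k$. After adding a constant, $\psi$ has limit $-\ii Y(\lambda)\,n/\sqrt3$ in each direction $n=-v_k$.

We have $V_\lambda(-\bar z)=-V_{-\lambda}(z)$, and a reflection conjugates each rotation to its inverse. Hence
\[
\tilde g(z)=\overline{\psi(-\bar z)}\;,\qquad\tilde\psi(z)=\overline{g(-\bar z)}
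\]
solve \eqref{CR} for $V_{-\lambda}$. The limit of $\tilde g$ in the direction $n=v_k$ is $-\ii\,\overline{Y(\lambda)}\,n/\sqrt3$, and the limit of $\tilde\psi$ in the direction $n=-v_k$ is $-n$. Therefore $Y(-\lambda)=[\tilde\psi]_0/\tilde g[0]=3/\,\overline{Y(\lambda)}$, which is (3).

\smallskip\noindent\textbf{The two ends of the window.}
By (3), it is enough to let $\lambda\to+\infty$. The energies, the currents and $E$ are invariant under dilations, and $V_\lambda(\lambda z)=nV_1(z)$ with $n=\lambda^3$. We may thus work with the potential $nV_1$.

The zero set of $V_1$ consists of three lines which cross at the points $-v_k$. At these points the Hessian has eigenvalues $-3$ and $1$, so the ratio in the first line of \eqref{omega} equals $\varphi$. The set $\{V_1<0\}$ has one component in each direction $v_k$. The set $\{V_1>0\}$ consists of a central triangle and of three sectors with vertices $-v_k$.

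Fix $u$. On the complement of the three saddle points, choose smooth functions $\hat g$, $\hat\psi$ which do not depend on $n$, agree with regular functions near infinity, and take the following values. Near the closure of the negative component in the direction $v_k$, $\hat g=u_k$. Near the closed triangle, $\hat\psi=0$. Near the closed sector with vertex $-v_k$, $\hat\psi=\varphi\,(u_{k+1}-u_{k-1})$.

Near $-v_k$ use the functions \eqref{local}, with $N$, $U$, $\gamma_N\omega_\sad$ replaced by $n$, $V_1$, $\varphi$, and with $a>0$ on the side of $v_{k+1}$. Join them to $\hat g$, $\hat\psi$ by a fixed cut-off function, and call the result $(g,\psi)$.

Where the cut-off function is not equal to $1$, the gradients of $g$ and $\psi$ are $O(\sqrt n)$. There, for large $n$, they are supported in $\{V_1\ge c(1+|z|^3)\}$ and in $\{V_1\le-c(1+|z|^3)\}$ respectively, for some $c>0$. This region makes an exponentially small contribution to $E(g,\psi)$ and to $\|g\|_{nV_1}$. Near the saddle points, Step 1 of the proof of Proposition \ref{test} applies, with integrals in place of sums. Hence $\|g\|_{nV_1}$ stays bounded, and $\limsup_nE(g,\psi)$ tends to $0$ as $\chi\uparrow1$.

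Apply \eqref{stab}, taking for $f$ the function just built for $u=\mathbf 1_j$ and a fixed $\chi$. It gives
\[
\lim_{\lambda\to+\infty}I_j(u)=[\psi]_j=\varphi\,(2u_j-u_{j+1}-u_{j-1})\;.
\]
By \eqref{defom}, $\omega_\pm(\lambda)\to\sqrt3\,\varphi$. This completes the proof of Theorem \ref{t2}. \qed

\end{document}
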